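\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}

\title{A note on finding large transversals by recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{transversal} of an array of symbols is a set of cells, no two of which share a row, a column or a symbol. Anastos and Morris showed that a transversal of size $(1-\beta/4-o(1))n$ can be found deterministically in polynomial time in any $n\times n$ array in which every symbol fills at most $\beta n$ cells. We prove their theorem by one short induction, which frees a row, then frees a column, and takes the cell where the two meet.
\end{abstract}

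\maketitle

\section{Introduction}

A \emph{transversal} of an array of symbols is a set of cells, no two of which share a row, a column or a symbol. Transversals were first studied in \emph{Latin squares}, the $n\times n$ arrays on $n$ symbols with no repetition in any row or column. Montgomery \cite{Mon} proved that, for large $n$, these always have a transversal of size $n-1$.

Stein \cite{Ste} conjectured the same bound for \emph{equi-$n$ squares}, where the only requirement is that each of the $n$ symbols fills exactly $n$ cells. Pokrovskiy and Sudakov \cite{PS} disproved this. In the positive direction, Stein's lower bound of $(1-1/e)n$ was raised to $2n/3$ by Aharoni, Berger, Kotlar and Ziv \cite{ABKZ}, and to $(3/4-o(1))n$ by Anastos and Morris \cite{AM}. Independently of \cite{AM}, Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} reached $(1-o(1))n$ by a longer, probabilistic argument.

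More generally, an $n\times n$ array is a \emph{$\beta$-bounded $n$-square} if every symbol fills at most $\beta n$ cells. For small $\beta$, Erd\H{o}s and Spencer \cite{ES} obtained a transversal of size $n$ from the lopsided local lemma. For larger $\beta$, randomised algorithms that find large transversals were analysed by Harris and Srinivasan \cite{HS} and by Harris \cite{Har}. The main theorem of \cite{AM}, whose case $\beta=1$ gives the bound quoted above, provides a deterministic one.

\begin{thm}[Anastos--Morris \cite{AM}]\label{thm:AM}
Let $\eps>0$ and $0<\beta\le 1$. There are an integer $n_0$ and a deterministic polynomial time algorithm which, given a $\beta$-bounded $n$-square with $n\ge n_0$, outputs a transversal of size at least $(1-\beta/4-\eps)n$.
\end{thm}

The purpose of this note is to give a simpler proof. It yields the following explicit form of the theorem.

\begin{thm}\label{thm:main}
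There is a deterministic algorithm which, given a $\beta$-bounded $n$-square and an integer $1\le k\le n$, finds in time $O(2^kn^3)$ a transversal of size at least
\[
\Bigl(1-\frac{\beta}{4}\Bigr)n-\frac nk-k.
\]
\end{thm}

To deduce Theorem~\ref{thm:AM}, take $k=\lceil 2/\eps\rceil$ and $n_0=k^2$, so that $n/k+k\le 2n/k\le\eps n$ for $n\ge n_0$. For fixed $\eps$ the running time is $O(n^3)$, as in \cite{AM}, while $n_0$ is quadratic rather than exponential in $1/\eps$.

\subsection*{Additional note}
The plan of enlarging a transversal by repeated local changes follows \cite{AM}, and the quadratic inequality \eqref{eq:bad}, which is responsible for the constant $\beta/4$, is essentially theirs. Rearranging a transversal to free rows or columns is a classical idea, going back at least to Brouwer, de Vries and Wieringa \cite{BVW} and Woolbright \cite{Woo}; see Pokrovskiy \cite{Pok} for a version that takes $O(1/\eps)$ rounds.

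The simplification lies in how the changes are found. In \cite{AM}, a large family of rearrangements of one fixed diagonal is built in layers, by combining earlier members in pairs. Most of the work goes into showing that compatible pairs can be combined and that few pairs are incompatible. Here we work backwards from the goal, and carry out each rearrangement before looking for the next. No family is stored, and the question of compatibility does not arise.

\section{Proof}

Let $T$ be a transversal of a rectangular array. A row or column is \emph{free} if it contains no cell of $T$. If row $i$ and column $j$ are both free, then the \emph{switch} at $(i,j)$ adds this cell to $T$ and removes the other cell of $T$ with the same symbol, if there is one. The result is again a transversal. If no cell is removed then it is larger than $T$. Otherwise it has the same size, and the row and column of the removed cell become free.

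The idea is to show that, unless switches enlarge $T$, they can free a row outside any given set $X$ of rows. We do this for larger and larger sets $X$. Once $X$ consists of all the rows, enlarging $T$ is the only possibility left.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the given square and let $b\le\beta n$ be the largest number of cells filled by one symbol. Put $\delta:=n/k$ and $d:=b/4+\delta$.

\begin{claim}\label{claim}
Let $t\in\{0,\dots,k\}$, let $B$ be a rectangular subarray of $A$, and let $T$ be a transversal of $B$ that leaves at least $d+t$ rows and at least $d+t$ columns of $B$ free. Given a set $X$ of at most $t\delta$ rows of $B$, we can find a sequence of switches in $B$ after which the transversal is larger, or some row of $B$ outside $X$ is free. The same holds with columns in place of rows.
\end{claim}

Start from $T=\emptyset$. As long as $n-|T|\ge d+k$, apply the claim with $t=k$, $B=A$ and $X$ the set of all $n=k\delta$ rows. There is no row outside $X$, so $T$ grows each time. After at most $n$ applications we have $|T|>n-d-k\ge(1-\beta/4)n-n/k-k$. It remains to prove the claim and to bound the running time.

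\begin{proof}[Proof of Claim~\ref{claim}]
We prove the row and column statements together by induction on $t$; by symmetry it is enough to treat rows. If a row outside $X$ is already free, then no switch is needed. This covers $t=0$, where $X$ is empty. So suppose that $t\ge1$ and that $X$ contains every free row.

Let $S$ be the set of symbols that $T$ uses in the rows of $X$, and call a cell of $B$ \emph{bad} if its symbol is in $S$. The set $S$ stays fixed as we switch. With $y:=(t-1)\delta$ we have $|S|\le t\delta-d=y-b/4$, so the number of bad cells is at most
\begin{equation}\label{eq:bad}
b\,(y-b/4)=y^2-(y-b/2)^2\le y^2 .
\end{equation}
We now take three steps, stopping at once if the transversal grows.
\begin{enumerate}
\item By \eqref{eq:bad}, at most $y$ rows contain more than $y$ bad cells. Apply the induction hypothesis to this set of rows. This gives a free row $i$ with at most $y$ bad cells.
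\item Delete row $i$ from $B$; at least $d+t-1$ rows and at least $d+t-1$ columns remain free. In this smaller array, apply the induction hypothesis to the set of at most $y$ columns in which row $i$ has a bad cell. This gives a free column $j$ such that $(i,j)$ is not bad.
\item Restore row $i$, which is still free, and switch at $(i,j)$.
\end{enumerate}
These steps form a sequence of switches in $B$, the last of which is at a cell that is not bad. Cut the sequence off just after the \emph{first} switch at such a cell. The switches before it only move symbols of $S$, so when it is made, the cells of the transversal with symbols outside $S$ are still exactly the cells of $T$ in the rows outside $X$. Hence this switch either removes nothing, and enlarges the transversal, or removes one of those cells, and frees a row outside $X$.
\end{proof}

The proof of the claim is a recursive procedure. Started with parameter $k$, it makes at most $2^{k-t}$ calls with parameter $t$. Apart from its own two recursive calls, such a call spends time $O(n^2)$ locating the bad cells, and time $O(n)$ on each switch in a sequence of fewer than $2^t$ switches. As $k\le n$, one enlargement therefore takes time $\sum_{t=0}^k 2^{k-t}\cdot O(n^2+2^tn)=O(2^kn^2)$, and the whole algorithm takes time $O(2^kn^3)$.
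\end{proof}

\end{document}
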